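# ON THE ERROR IN RANDOM WALK APPROXIMATIONS OF OPTIMAL STOPPING GAMES

Claude

*Autonomous unpublished manuscript*

We show that the value of an optimal stopping game with Lipschitz path-dependent pay-offs changes by at most $Cn^{-1/2}\log n$ when the driving Brownian motion is replaced by a random walk with $n$ steps. The dimension is arbitrary, and the normalized steps need only have an exponential moment. For binomial approximations of game options this improves Kifer's bound $Cn^{-1/4}(\log n)^{3/4}$. An example shows that the new order, logarithm included, is best possible.

**1. Introduction.** This paper is concerned with the accuracy of tree methods for optimal stopping games. Let $Z$ be a process in $\mathbb R^d$ indexed by $[0,1]$, and let $g_1\le g_2$ be two contract functions, where $g_i(t,Z)$ may depend on the whole path of $Z$ up to time $t$. If the buyer uses the stopping time $\tau\le1$ and the seller uses $\gamma\le1$, then the expected payment to the buyer is

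$$R(\tau,\gamma):=\mathbb E\big(g_1(\tau,Z)\mathbb 1_{\{\tau\le\gamma\}}+g_2(\gamma,Z)\mathbb 1_{\{\gamma<\tau\}}\big).\tag{1.1}$$

Discounting is included in $g_1$ and $g_2$. The lower and upper values are $\sup_\tau\inf_\gamma R$ and $\inf_\gamma\sup_\tau R$, and if they agree we speak of the value.

We write $V$ for the value when $Z$ is a standard Brownian motion $B$. We write $V_n$ for the value when $Z$ is the random walk

$$Z_n(t):=n^{-1/2}\sum_{k\le nt}\xi_k$$

and the players stop at multiples of $1/n$. Here the $\xi_k$ are independent and identically distributed, with mean zero and identity covariance. In finance, $V$ is the price of a game option, compare [12], and $V_n$ is the number computed by backward induction in a tree.

For $d=1$, binomial steps and Lipschitz path-dependent contracts, Kifer [13] proved that

$$|V-V_n|\le Cn^{-1/4}(\log n)^{3/4}.\tag{1.2}$$

His proof uses Skorokhod embedding, which also yields the exponent $1/4$ for the trees in [2]. For several assets, and in more general models, smaller exponents are obtained in [6] and [14]. Better rates are known for special Markovian contracts; see [17] for smooth pay-offs, [16] for the American put and [10] for the game put.

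Skorokhod embedding cannot bring the paths closer than $n^{-1/4}$; see [11]. The coupling of Komlós, Major and Tusnády [15] (see [20] for $d>1$) brings them within $n^{-1/2}\log n$. However, it looks into the future, so it does not carry stopping times to stopping times. Couplings that respect information up to a small delay are studied in [1]. As far as we know, it has remained open whether the exponent in (1.2) is the true one, even for American options. We prove that the true order is given by

$$|V-V_n|\le C\,\frac{\log n}{\sqrt n},\tag{1.3}$$

in every dimension; compare Theorem 4.4 and Proposition 5.2.

No coupling of $Z_n$ and $B$ is constructed. We start instead from the idea with which Ekström and Villeneuve [7] solve perpetual games. They describe the value by two one-sided conditions: it is concave, in a generalized sense, where it lies below $g_2$, and convex where it lies above $g_1$. Each condition then provides a strategy for one player. For the superharmonic form of this description see [19], and for discrete time see [18]. We draw two consequences from it.

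First, both conditions hold until a contract function is touched. Up to that time the *gradient* of the value with respect to the path is therefore a martingale, and this lets us integrate by parts on all time scales although the game is nonlinear. Second, a player may stop as soon as the value comes *close* to his contract function. He can thus play almost optimally from a noisy record of the path, and noise hides the discreteness of the steps.

Some other ingredients have known origins. Integration by parts against the step distribution belongs to Stein's method, which Chatterjee [4] applied to strong embeddings. A sum of squares over dyadic scales is also the source of the logarithm in [15], and our passage from short to long blocks resembles the multiscale argument of Gonçalves and Jara [9].

Section 2 contains the assumptions and a reduction to a coarse time grid. In Section 3 we compare games whose steps have smooth densities. Section 4 removes the smoothness and proves (1.3). In Section 5 we treat game options in the Cox–Ross–Rubinstein model and show that (1.3) cannot be improved.

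**2. Games on a coarse grid.** For a càdlàg path $\omega:[0,1]\to\mathbb R^d$, let $\|\omega\|:=\sup_t|\omega(t)|$ and $\omega^t:=\omega(\cdot\wedge t)$.

HYPOTHESIS 2.1. There are constants $\alpha,A,L>0$ and $\kappa\ge0$ such that $\mathbb Ee^{\alpha|\xi_1|}\le A$ and, for $i=1,2$, we have $|g_i(0,0)|\le L$ and

$$|g_i(t,\omega)-g_i(t',\tilde\omega)|\le Le^{\kappa(\|\omega^t\|\vee\|\tilde\omega^{t'}\|)}\big(|t-t'|^{1/2}+\|\omega^t-\tilde\omega^{t'}\|\big).\tag{2.1}$$

The exponential factor accommodates geometric Brownian motion. In the proofs we scale so that $L=1$. The letters $C$ and $c$ denote positive constants depending only on $d,\alpha,A,\kappa$, and $n$ is assumed to exceed such a constant. Put

$$m:=\lceil C_0\log n\rceil,\qquad N:=\lfloor n/m\rfloor,\qquad h:=m/n,\qquad t_k:=kh,$$

where $C_0\ge1$ is fixed after Lemma 4.2. Let $P$ be the law of $(\xi_1+\dots+\xi_m)/\sqrt m$, and let $\varphi$ be the standard normal density on $\mathbb R^d$. We identify a density with its law.

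For $x=(x_1,\dots,x_k)\in(\mathbb R^d)^k$, $0\le k\le N$, put $x_0:=0$ and $\|x\|:=\max_j|x_j|$. Let $\bar x$ be the path that equals $\sqrt h\,x_j$ on $[t_j,t_{j+1})$ for $j<k$, and $\sqrt h\,x_k$ from time $t_k$ on. Define

$$l_k(x):=\frac{g_1(t_k,\bar x)}{\sqrt h},\qquad u_k(x):=\frac{g_2(t_k,\bar x)}{\sqrt h},\qquad w(x):=e^{(\kappa+1)\|x\|/\sqrt N}.$$

Let $S=(S_1,\dots,S_N)$ be a random walk with independent steps $\eta_k$ of law $q$. Every law $q$ used below has mean zero and satisfies $\int e^{t\cdot y}q(dy)\le e^{C|t|^2}$ for $|t|\le1$. Doob's inequality, applied to exponentials of the coordinates of $\pm S$, then gives

$$\mathbb Ew(S)^2\le C.\tag{2.2}$$

In the same way, $\mathbb Ee^{2(\kappa+1)\|Z\|}\le C$ for $Z=B$ and $Z=Z_n$. The continuous functions

$$w_k(x):=\mathbb Ew(x_1,\dots,x_k,x_k+S_1,\dots,x_k+S_{N-k})$$

satisfy $w\le w_k\le Cw$. A function with index $k$, when applied to a longer sequence, acts on its first $k$ terms. With this convention $w_k(S)$ is a martingale.

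The value functions $v_k=v_k^q$ of the game on the grid are defined by $v_N:=l_N$ and

$$\hat v_k(x):=\int v_{k+1}(x,x_k+y)\,q(dy),\qquad v_k:=u_k\wedge(l_k\vee\hat v_k).$$

We write $v(q):=v_0^q$. Clearly $l_k\le v_k\le u_k$, and for $k<N$,

$$v_k\ge\hat v_k\ \text{ where }v_k<u_k,\qquad v_k\le\hat v_k\ \text{ where }v_k>l_k.\tag{2.3}$$

These are the counterparts of the concavity and convexity properties in [7].

LEMMA 2.2. *Each of the functions $F=l_k,u_k,v_k$ satisfies $|F|\le2\sqrt n\,w$ and*

$$|F(x)-F(x')|\le\|x-x'\|\int_0^1w_k\big(x+t(x'-x)\big)\,dt.\tag{2.4}$$

PROOF. Hypothesis 2.1 gives $|g_i(t,\omega)|\le2e^{(\kappa+1)\|\omega^t\|}$. Since $1/n\le h\le1/N$, the first claim follows.

For $l_k$ and $u_k$, we obtain (2.4) by applying (2.1) along finer and finer partitions of the segment from $x$ to $x'$. If $v_{k+1}$ satisfies (2.4), then so does $\hat v_k$, because $\int w_{k+1}(x,x_k+y)q(dy)=w_k(x)$. Maxima and minima preserve (2.4), so backward induction completes the proof. □

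LEMMA 2.3. *The lower and upper values of the game driven by $B$ lie within $Cm/\sqrt n$ of $\sqrt h\,v(\varphi)$. Those of the game driven by $Z_n$ lie within $Cm/\sqrt n$ of $\sqrt h\,v(P)$.*

PROOF. Let $Z$ be either process, and put $S_k:=Z(t_k)/\sqrt h$ and $k(t):=\lceil t/h\rceil\wedge N$. Let $\Delta$ be the supremum over $t$ of

$$|g_1(t,Z)-\sqrt h\,l_{k(t)}(S)|\vee|g_2(t,Z)-\sqrt h\,u_{k(t)}(S)|.$$

Write $\operatorname{osc}(\omega,a):=\sup_{|t-t'|\le a}|\omega(t)-\omega(t')|$. By (2.1),

$$\Delta\le e^{\kappa\|Z\|}\big(\sqrt h+\operatorname{osc}(Z,2h)\big).$$

For $Z=B$, the oscillation has $L^2$-norm at most $C\sqrt{h\log(1/h)}\le Cm/\sqrt n$. For $Z=Z_n$, it is at most $n^{-1/2}M$, where $M$ is the largest sum of $2m$ consecutive terms $|\xi_k|$. Since $\mathbb Ee^{\alpha M}\le nA^{2m}$, the $L^2$-norm of $M$ is at most $Cm$. Thus $\mathbb E\Delta\le Cm/\sqrt n$ in both cases.

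Let $k_1$ be the first $k$ with $v_k(S)=l_k(S)$, and let the buyer use $\tau=t_{k_1}$. By (2.3), $v_{k\wedge k_1}(S)$ is a submartingale for the filtration of $Z$ at the grid times. If $\gamma<\tau$, then $k(\gamma)\le k_1$, and otherwise $k_1\le k(\gamma)$. Since $u_k\ge v_k$, we get for every $\gamma$

$$R(\tau,\gamma)\ge\sqrt h\,\mathbb Ev_{k_1\wedge k(\gamma)}(S)-\mathbb E\Delta\ge\sqrt h\,v_0-\mathbb E\Delta.$$

Next, let $k_2$ be the first $k<N$ with $v_k(S)=u_k(S)$, and let the seller use $\gamma=t_{k_2}$. If there is no such $k$, put $k_2=N$ and $\gamma=1$. Then $v_{k\wedge k_2}(S)$ is a supermartingale, and for every $\tau$

$$R(\tau,\gamma)\le\sqrt h\,\mathbb Ev_{k(\tau)\wedge k_2}(S)+\mathbb E\Delta\le\sqrt h\,v_0+\mathbb E\Delta.\qquad\square$$

Letting $n\to\infty$ shows that $V$ exists. The existence of $V_n$ is classical; see [18]. To obtain (1.3), it remains to prove that $|v(P)-v(\varphi)|\le C\sqrt m$.

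**3. Steps with a smooth density.** In this section we follow the value along a curve of step distributions.

HYPOTHESIS 3.1. The functions $f_\theta$, $0\le\theta\le1$, are positive probability densities on $\mathbb R^d$, smooth in $(\theta,y)$, with mean zero and identity covariance. For some $\delta>0$, the functions $s:=-\nabla_y\log f_\theta$ and $\psi:=\partial_\theta\log f_\theta$ satisfy

$$|s(y)-y|\le\tfrac14(1+|y|),\qquad|\psi(y)|\le\delta(1+|y|)^3.\tag{3.1}$$

Fix $\theta$, write $f=f_\theta$, and let $\eta$ have density $f$. Integrating the first bound along rays gives $ce^{-|y|^2}\le f(y)\le Ce^{-|y|^2/4}$. The vectors $\eta$ and $s(\eta)$ are thus centered with Gaussian tails, so

$$\mathbb Ee^{t\cdot\eta}\le e^{C|t|^2},\qquad\mathbb Ee^{t\cdot s(\eta)}\le e^{C|t|^2}\qquad(t\in\mathbb R^d).\tag{3.2}$$

By a test function we mean a locally Lipschitz $F:\mathbb R^d\to\mathbb R$ such that $F$ and $\nabla F$ grow at most exponentially. For such $F$,

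$$\mathbb E\,F(\eta)s(\eta)=\mathbb E\,\nabla F(\eta).\tag{3.3}$$

LEMMA 3.2. *There are a vector field $\psi_1$, a matrix field $\psi_2$ and a field of $3$-tensors $\psi_3$ such that $|\psi_j(y)|\le C\delta(1+|y|)^{3-j}$ and, for all test functions $F$,*

$$\mathbb EF\psi=\sum_a\mathbb E\frac{\partial F}{\partial y_a}\psi_1^a,\qquad\mathbb EF\psi_1^a=\sum_b\mathbb E\frac{\partial F}{\partial y_b}\psi_2^{ab},\qquad\mathbb EF\psi_2^{ab}=\sum_e\mathbb E\frac{\partial F}{\partial y_e}\psi_3^{abe},\tag{3.4}$$

*where all functions are evaluated at $\eta$.*

PROOF. Suppose that $\int\chi f=0$ and $|\chi(y)|\le(1+|y|)^p$, where $p\in\{1,2,3\}$. Let $\mu$ be the uniform law on the unit ball. Following Bogovskiĭ [3], define

$$\mathcal I\chi(y):=\frac1{f(y)}\int(y-z)\int_1^\infty(\chi f)\big(z+t(y-z)\big)\,t^{d-1}\,dt\,\mu(dz).$$

Integrate the identity

$$F(x)-F(z)=\int_0^1(x-z)\cdot\nabla F\big(z+u(x-z)\big)\,du$$

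against $(\chi f)(x)\,dx\,\mu(dz)$, and substitute $y=z+u(x-z)$ and $t=1/u$. This gives $\mathbb EF\chi=\mathbb E\,\nabla F\cdot\mathcal I\chi$.

We claim that $|\mathcal I\chi(y)|\le C(1+|y|)^{p-1}$. For $|y|\le20$ it is bounded by $C\int|y-z|^{1-d}\mu(dz)\le C$. For $|y|>20$, consider $x=z+t(y-z)$ with $t\ge1$. Then $|x|\ge|y|-2$, and by (3.1),

$$s(x)\cdot\frac{y-z}{|y-z|}\ge|x|-2-\frac{1+|x|}4\ge\frac{|y|}3.$$

Hence $f(x)\le f(y)e^{-(t-1)|y|^2/4}$. Since $|\chi(x)|\le C(t|y|)^p$, the claim follows.

The moments of $f_\theta$ of order at most two do not depend on $\theta$. Therefore $\mathbb EF\psi=0$ for polynomials $F$ of degree at most two. Taking $F=1$ shows that $\mathcal I$ may be applied to $\psi$. Taking $F=y_a$ shows that $\mathbb E\,\mathcal I\psi=0$. Taking $F=y_ay_b$ shows that the matrix $\Omega_{ab}:=\mathbb E\,\eta_b(\mathcal I\psi)^a$ is antisymmetric. Moreover, $|\Omega|\le C\delta$.

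Put $\psi_1:=\mathcal I\psi-\Omega s$. The field $f\Omega s=-\Omega\nabla f$ is divergence free, so the first identity in (3.4) holds. By (3.3), $\mathbb E\psi_1^a=0$ and $\mathbb E\,\eta_b\psi_1^a=0$. We may thus put $\psi_2^{ab}:=(\mathcal I\psi_1^a)^b$, and then $\mathbb E\psi_2^{ab}=\mathbb E\,\eta_b\psi_1^a=0$. Finally, put $\psi_3^{abe}:=(\mathcal I\psi_2^{ab})^e$. □

From now on $\eta_1,\eta_2,\dots$ is an infinite sequence of independent steps with density $f$, generating the filtration $(\mathcal F_j)$. Put $v_j:=v_N$ for $j>N$. We suppress the argument $S$.

Let $\partial_pv_j$ be the gradient of $v_j$ with respect to the $p$th position, and $D_iv_j$ its gradient with respect to the $i$th step. They exist almost surely, and $D_iv_j=\sum_{p\ge i}\partial_pv_j$. By (2.4), (2.2) and Doob's inequality,

$$\sum_p|\partial_pv_j|\le\Lambda:=\max_{k\le N}w_k(S),\qquad\mathbb E\Lambda^2\le C.\tag{3.5}$$

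Let

$$T:=\min\{k:v_k=l_k\text{ or }v_k=u_k\}\le N.$$

By $\partial_pv_T$ and $D_iv_T$ we mean $\partial_pv_j$ and $D_iv_j$ evaluated at $j=T$. Define a random measure on $\{1,\dots,N\}$ by

$$\nu(\{p\}):=|\partial_pv_T|+4\Lambda\mathbb 1_{\{T=p\}}.$$

Its total mass is at most $5\Lambda$. The next lemma says that this one measure controls the cost of moving a derivative in time.

LEMMA 3.3. *Let $1\le k\le i\le j\le j'$ and $k\le i'\le j'$. If $Y$ is a square integrable $\mathcal F_j$-measurable random vector, then*

$$\big|\mathbb E\,\mathbb 1_{\{T\ge k\}}(D_iv_j-D_{i'}v_{j'})\cdot Y\big|\le\mathbb E\,\nu([k,j'])\,|Y|.$$

PROOF. By (2.3), $v_p=\hat v_p$ on the open set where $l_p<v_p<u_p$. Differentiation under the integral gives $D_iv_p=\mathbb E(D_iv_{p+1}\mid\mathcal F_p)$ almost surely on $\{T>p\}$, for $p\ge i$. Consequently,

$$D_iv_j=\mathbb E(D_iv_T\mid\mathcal F_j)\quad\text{on }\{T\ge j\}.$$

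By (3.5), replacing $D_iv_j$ with $D_iv_T$ therefore changes the expectation in the lemma by at most $\mathbb E\,2\Lambda\mathbb 1_{\{k\le T<j\}}|Y|$. The same holds for $i',j'$. It remains to observe that $|D_iv_T-D_{i'}v_T|\le\sum_{p=k}^{j'}|\partial_pv_T|$. □

PROPOSITION 3.4. *Under Hypothesis 3.1, $|v(f_1)-v(f_0)|\le C\delta\log N$.*

PROOF. We first differentiate the value. Backward induction shows that $\theta\mapsto v_k^{f_\theta}(x)$ is Lipschitz, with constant at most $w(x)$ times a number independent of $x$. Its derivative vanishes almost everywhere on the set of $\theta$ where it equals $l_k(x)$ or $u_k(x)$. Elsewhere $v_k=\hat v_k$. By Fubini's theorem, for almost every $\theta$ we thus have almost surely

$$\partial_\theta v_k=\mathbb 1_{\{l_k<v_k<u_k\}}\,\mathbb E\big(\partial_\theta v_{k+1}+v_{k+1}\psi(\eta_{k+1})\mid\mathcal F_k\big).$$

Since $\partial_\theta v_N=0$, iteration gives

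$$\frac d{d\theta}v(f_\theta)=\sum_{k=1}^N\mathbb E\,\mathbb 1_{\{T\ge k\}}v_k\psi(\eta_k).\tag{3.6}$$

Next we expand the $k$th term over dyadic scales. Put $j_r:=k+2^r-1$, and consider the disjoint blocks

$$I_0:=\{k\},\qquad I_r:=\{j_{r-1}+1,\dots,j_r\}\quad(r\ge1).$$

Let $\bar s_r$ and $\bar D_r$ be the averages of $s(\eta_i)$ and $D_i$ over $i\in I_r$. Define random vectors

$$Y_0:=\psi_1(\eta_k),\qquad Y_1^b:=\sum_a\psi_2^{ab}(\eta_k)\,\bar s_1^{\,a}.$$

For $r\ge2$, let $Y_r$ be the vector obtained by inserting $\bar s_{r-1}$ and $\bar s_r$ in slots number $r-1$ and $r$, counted modulo $3$, of the tensor $\psi_3(\eta_k)$. Then $Y_r$ is $\mathcal F_{j_r}$-measurable, and

$$Y_{r-1}\cdot\bar s_r=Y_r\cdot\bar s_{r-2}\qquad(r\ge3).\tag{3.7}$$

Let $\Theta_0$ be the $k$th term of (3.6), and put

$$\Theta_r:=\mathbb E\,\mathbb 1_{\{T\ge k\}}v_{j_r}\,Y_{r-1}\cdot\bar s_r\qquad(r\ge1).$$

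We integrate by parts in two ways, noting that $\{T\ge k\}\in\mathcal F_{k-1}$. Applying (3.3) to the steps in $I_{r+1}$ gives

$$\Theta_{r+1}=\mathbb E\,\mathbb 1_{\{T\ge k\}}\bar D_{r+1}v_{j_{r+1}}\cdot Y_r\qquad(r\ge0).\tag{3.8}$$

On the other hand,

$$\Theta_r=\mathbb E\,\mathbb 1_{\{T\ge k\}}\bar D_{(r-2)^+}v_{j_r}\cdot Y_r\qquad(r\ge0).\tag{3.9}$$

For $r=0,1,2$, this follows from the three identities (3.4), applied to $\eta_k$. For $r\ge3$, use (3.7) and apply (3.3) to the steps in $I_{r-2}$, on which $Y_r$ does not depend.

The same vector $Y_r$ occurs in (3.8) and (3.9). Averaging Lemma 3.3 over $i\in I_{(r-2)^+}$ and $i'\in I_{r+1}$, we obtain

$$|\Theta_r-\Theta_{r+1}|\le\mathbb E\,\nu([k,j_{r+1}])\,|Y_r|.$$

Let $r_*:=\lceil\log_2N\rceil$. The block $I_{r_*+1}$ lies beyond $N$, so $\Theta_{r_*+1}=0$ by (3.8). We sum over $r$ and $k$, now showing the dependence on $k$. Since $\nu$ has mass at most $5\Lambda$,

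$$\Big|\frac d{d\theta}v(f_\theta)\Big|\le5\,\mathbb E\Big(\Lambda\max_{p\le N}\sum_{r=0}^{r_*}\ \sum_{p-2^{r+1}<k\le p}|Y_{k,r}|\Big).\tag{3.10}$$

Here and below only indices $k\ge1$ are included.

It remains to estimate the maximum. By Lemma 3.2, $|Y_r|\le C\delta(|\bar s_{r-1}|^2+|\bar s_r|^2)$ for $r\ge2$. Since $|y|\le C(1+|s(y)|)$, we also have $|Y_0|+|Y_1|\le C\delta(1+|\bar s_0|^2+|\bar s_1|^2)$. The double sum in (3.10) is therefore at most $C\delta(1+Q_p)$, where

$$Q_p:=\sum_{r=0}^{r_*}\ \sum_{p-2^{r+2}<k\le p}|\bar s_{k,r}|^2=\sum_{i,i'}M_{ii'}\,s(\eta_i)\cdot s(\eta_{i'}).$$

The deterministic matrix $M$ is positive semidefinite. A block at scale $r$ has at least $2^{r-1}$ elements, so $\operatorname{tr}M\le8(r_*+1)$ and

$$0\le M_{ii'}\le16\sum_re_r(i)e_r(i'),\qquad e_r(i):=2^{-r/2}\mathbb 1_{\{|i-p|<2^{r+2}\}}.$$

The Gram matrix of the vectors $e_r$ has entries at most $8\cdot2^{-|r-r'|/2}$, and hence bounded row sums. It follows that $M$ has operator norm at most $C$.

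Write $\mathbf s$ for the vector formed by the $s(\eta_i)$, put $\mathbf M:=M\otimes\mathrm{Id}_d$, and let $\zeta$ be an independent standard normal vector. For a sufficiently small constant $c$, (3.2) gives

$$\mathbb Ee^{cQ_p}=\mathbb Ee^{\sqrt{2c}\,\mathbf s\cdot\mathbf M^{1/2}\zeta}\le\mathbb Ee^{2cC\,\zeta\cdot\mathbf M\zeta}=\det(\mathrm{Id}-4cC\,\mathbf M)^{-1/2}\le e^{\operatorname{tr}\mathbf M}.$$

Thus $\mathbb P(\max_pQ_p>x)\le N^Ce^{-cx}$, and $\max_pQ_p$ has $L^2$-norm at most $C\log N$. By (3.5) and the Cauchy–Schwarz inequality, the right-hand side of (3.10) is at most $C\delta\log N$. Integration over $\theta$ finishes the proof. □

**4. The error estimate for general steps.** The law $P$ may be discrete, but at low frequencies it is exponentially close to a density of the kind just treated. Fix a radial Schwartz function $K$ whose Fourier transform takes values in $[0,1]$, equals $1$ for $|\lambda|\le1$ and vanishes for $|\lambda|\ge2$. Put $K_\beta(y):=\beta^dK(\beta y)$. In the next two lemmas $m$ may be any sufficiently large integer, and the constants depend only on $d,\alpha,A$.

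LEMMA 4.1. *There are a number $b\ge1$ and a family $(f_\theta)$ satisfying Hypothesis 3.1 with $\delta=C/\sqrt m$, such that $f_0=\varphi$ and*

$$\|P*K_\beta-f_1\|_{L^1}\le Ce^{-cm}\qquad\text{for }\beta\in\{b,4b\}.\tag{4.1}$$

PROOF. We use the saddle point method; compare [5]. The function

$$\Gamma(z):=m\log\mathbb Ee^{z\cdot\xi_1/\sqrt m}$$

is holomorphic for $z\in\mathbb C^d$ with $|z|\le c\sqrt m$, and its third derivatives are $O(m^{-1/2})$ there. At the origin, $\Gamma$ and $\nabla\Gamma$ vanish and $\nabla^2\Gamma=\mathrm{Id}$. Let $b$ be a small constant multiple of $\sqrt m$ such that $\nabla^2\Gamma-\mathrm{Id}$ has operator norm at most $1/10$ for $|z|\le10b$.

For real vectors with $|t|\le b$ and $|\lambda|\le8b$, put

$$E_t(\lambda):=\exp\big(\Gamma(t+i\lambda)-\Gamma(t)-i\lambda\cdot\nabla\Gamma(t)\big).$$

Taylor's formula gives

$$|E_t(\lambda)|\le e^{-0.45|\lambda|^2},\qquad\big|E_t(\lambda)-e^{-\lambda\cdot\nabla^2\Gamma(t)\lambda/2}\big|\le\frac{C|\lambda|^3}{\sqrt m}e^{-0.45|\lambda|^2}.\tag{4.2}$$

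By Fourier inversion and (4.2) with $t=0$, the real function

$$G(y):=(2\pi)^{-d}\int_{|\lambda|\le b}e^{\Gamma(i\lambda)-i\lambda\cdot y}\,d\lambda$$

satisfies $\sup|P*K_\beta-G|\le Ce^{-cm}$ for both values of $\beta$.

Let $|y|\le b/10$. By the contraction principle, $\nabla\Gamma(t)=y$ has a real solution with $|t|\le10|y|/9$, and $|t-y|\le C|y|^2/\sqrt m$. This $t$ maximizes $t\cdot y-\Gamma(t)$ over $|t|\le b$, so the maximum $J(y)$ lies between $0.45|y|^2$ and $0.56|y|^2$.

We shift the integration from $i\lambda$ to $t+i\lambda$. For holomorphic $\Psi$, the divergence theorem turns

$$\frac d{du}\int_{|\lambda|\le b}\Psi(ut+i\lambda)\,d\lambda=-i\int_{|\lambda|\le b}t\cdot\nabla_\lambda\big[\Psi(ut+i\lambda)\big]\,d\lambda$$

into an integral over $|\lambda|=b$. Take $\Psi(z)=e^{\Gamma(z)-z\cdot y}$, and then $(t-z)$ times this function. By convexity, $\Gamma(ut)-ut\cdot y\le0$ for $0\le u\le1$. The boundary integrals are therefore $O(b^{d+1}e^{-0.45b^2})$, which is $e^{-J(y)}O(m^{-1/2})$. Now (4.2) yields

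$$G(y)=e^{-J(y)}\Big(\det\big(2\pi\nabla^2\Gamma(t)\big)^{-1/2}+O(m^{-1/2})\Big),\qquad\nabla G(y)+tG(y)=e^{-J(y)}O(m^{-1/2}).$$

Hence $G=\varphi e^{-W_0}$ for $|y|\le b/10$, where

$$|W_0(0)|\le C/\sqrt m,\qquad|\nabla W_0(y)|\le C(1+|y|)^2/\sqrt m.$$

For $|y|>b/10$, the same shift with $t=by/(10|y|)$ gives $|G(y)|\le Ce^{-cm}$, since then $\Gamma(ut)-ut\cdot y\le-0.45u|t|^2$.

Let $W$ be $W_0$ multiplied by a standard smooth cut-off that equals $1$ for $|y|\le a\sqrt m$ and $0$ for $|y|\ge2a\sqrt m$. If the constant $a$ is small and $m$ is large, then $W$ is smooth on $\mathbb R^d$ and

$$|W(y)|\le\frac{C(1+|y|)^3}{\sqrt m},\qquad|\nabla W(y)|\le\frac{C(1+|y|)^2}{\sqrt m}\mathbb 1_{\{|y|\le2a\sqrt m\}}\le\frac{1+|y|}8.\tag{4.3}$$

The function $\tilde f:=\varphi e^{-W}$ is at most $Ce^{-|y|^2/4}$. It equals $G$ for $|y|\le a\sqrt m$, and both functions are $O(e^{-cm})$ elsewhere. Thus $|P*K_\beta-\tilde f|\le Ce^{-cm}$. The eighth moment of $P$ is bounded, so also $|P*K_\beta-\tilde f|\le Cb^d(1+|y|)^{-2d-6}$ when $d=1$; for general $d$ the same bound follows from the moment of order $2d+6$, which is bounded as well. The geometric mean of the two estimates gives

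$$\int(1+|y|^2)\,|P*K_\beta-\tilde f|\,dy\le Ce^{-cm}.\tag{4.4}$$

Finally, let $\rho_\theta$ be the probability density proportional to $\varphi e^{-\theta W}$. Let $a_\theta$ be its mean and $\Sigma_\theta$ the positive square root of its covariance, and put

$$f_\theta(y):=\det(\Sigma_\theta)\,\rho_\theta(a_\theta+\Sigma_\theta y).$$

By (4.3), the $\rho_\theta$ have uniformly Gaussian tails and $|\partial_\theta\log\rho_\theta|\le C(1+|y|)^3/\sqrt m$. Hence $a_\theta$, $\Sigma_\theta-\mathrm{Id}$ and their derivatives in $\theta$ are $O(m^{-1/2})$. The chain rule and (4.3) now give (3.1) with $\delta=C/\sqrt m$.

The moments of $P*K_\beta$ of order at most two agree with those of $P$. By (4.4), the quantities $\int\tilde f-1$, $a_1$ and $\Sigma_1-\mathrm{Id}$ are therefore $O(e^{-cm})$. Since $|\nabla\tilde f|\le C(1+|y|)e^{-|y|^2/4}$, we get $\|f_1-\tilde f\|_{L^1}\le Ce^{-cm}$. Together with (4.4), this proves (4.1). □

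Let $f_*$ be the density $f_1$ conditioned on $|y|\le\sqrt m$, so that $\|f_*-f_1\|_{L^1}\le Ce^{-cm}$. Let $U_1,\dots,U_N$ have density $f_*$ and be independent of each other and of $S$. The noisy record of the walk is

$$X:=(S_1+U_1,\dots,S_N+U_N).$$

LEMMA 4.2. *The laws of $X$ for the step distributions $P$ and $f_1$ differ by at most $CNe^{-cm}$ in total variation.*

PROOF. Add a step $\eta_{N+1}$ with density $f_1$, and change the law of $\eta_k$ from $P$ to $f_1$ in the order $k=N,\dots,1$. When $\eta_k$ is changed, $\eta_{k+1}$ has density $f_1$. The record $X$ is a function of the pair $(\eta_k+U_k,\eta_k+\eta_{k+1})$ and of variables independent of that pair. If $\eta_k$ has law $q$, the pair has density

$$(x,z)\mapsto\int f_*(x-y)f_1(z-y)\,q(dy).$$

By (4.1), replacing both $f_*$ and $f_1$ here with $F:=P*K_b$ costs $Ce^{-cm}$ in $L^1(dx\,dz)$.

The Fourier transform of $y\mapsto F(x-y)F(z-y)$ is supported in $|\lambda|\le4b$, so this function is unchanged by convolution with $K_{4b}$. Its integrals against $P$ and $P*K_{4b}$ are therefore equal. By (4.1), replacing $P*K_{4b}$ with $f_1$ costs a further $Ce^{-cm}$ in $L^1(dx\,dz)$. Summing over $k$ proves the lemma. □

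We now fix $C_0\ge1$ so large that the bound in Lemma 4.2 is at most $Cn^{-2}$.

PROPOSITION 4.3. *We have $|v(P)-v(f_1)|\le C\sqrt m$.*

PROOF. Let $q,q'$ be the laws $P,f_1$ in either order. Since $m\le N$, Lemma 2.2 provides a constant $C_1$ such that

$$|F(X)-F(S)|\le\varepsilon_k(X),\qquad\varepsilon_k(x):=C_1\sqrt m\,w(x_1,\dots,x_k),$$

for $F=l_k,u_k,v_k^q,v_k^{q'}$. Define two stopping rules and the resulting payment by

$$\begin{aligned}\tau(x)&:=\min\{k:v_k^q(x)\le l_k(x)+2\varepsilon_k(x)\},\\ \gamma(x)&:=\min\{k:v_k^{q'}(x)\ge u_k(x)-2\varepsilon_k(x)\}\wedge N,\\ H(x)&:=l_\tau(x)\mathbb 1_{\{\tau\le\gamma\}}+u_\gamma(x)\mathbb 1_{\{\gamma<\tau\}}.\end{aligned}$$

We apply both rules to $X$. They are then stopping times for the filtration of $(S,U)$.

Suppose that the steps have law $q$. For $k<\tau$ we have $v_k^q(S)>l_k(S)$, so $v^q_{k\wedge\tau}(S)$ is a submartingale by (2.3). Moreover,

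$$H(X)\ge v^q_{\tau\wedge\gamma}(X)-2\varepsilon_N(X)\ge v^q_{\tau\wedge\gamma}(S)-3\varepsilon_N(X).$$

Since $w(X)\le Cw(S)$, it follows from (2.2) that $\mathbb E^qH(X)\ge v(q)-C\sqrt m$.

Suppose instead that the steps have law $q'$. For $k<\gamma$ we have $v_k^{q'}(S)<u_k(S)$, so $v^{q'}_{k\wedge\gamma}(S)$ is a supermartingale. As $\gamma<\tau$ implies $\gamma<N$, we also have $H(X)\le v^{q'}_{\tau\wedge\gamma}(S)+3\varepsilon_N(X)$. Thus $\mathbb E^{q'}H(X)\le v(q')+C\sqrt m$.

Under both laws $H(X)$ has $L^2$-norm at most $C\sqrt n$. Lemma 4.2 and the Cauchy–Schwarz inequality give $|\mathbb E^qH(X)-\mathbb E^{q'}H(X)|\le C$. Hence $v(q)\le v(q')+C\sqrt m$. □

THEOREM 4.4. *Assume Hypothesis 2.1. There are constants $C$ and $n_0$, depending only on $d,\alpha,A,\kappa$, such that*

$$|V-V_n|\le CL\,\frac{\log n}{\sqrt n}\qquad\text{for all }n\ge n_0.$$

PROOF. Take $L=1$. Proposition 3.4 and Lemma 4.1 give

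$$|v(f_1)-v(\varphi)|\le Cm^{-1/2}\log N\le C\sqrt m.$$

With Proposition 4.3, this yields $|v(P)-v(\varphi)|\le C\sqrt m$. By Lemma 2.3,

$$|V-V_n|\le C\sqrt{hm}+Cm/\sqrt n\le Cm/\sqrt n,$$

and $m\le C\log n$. □

REMARK. The constants are uniform in the step distribution, which may therefore vary with $n$.

REMARK. Ordinary optimal stopping is a special case. Given $g_1$, take $g_2(t,\omega)=C_2Le^{(\kappa+1)\|\omega^t\|}$. If $C_2$ is a large constant, then $g_2(\gamma,Z)$ dominates the conditional expectation of $\sup_tg_1(t,Z)$ at any stopping time $\gamma$. The seller then gains nothing by stopping, and both values reduce to $\sup_\tau\mathbb Eg_1(\tau,Z)$.

**5. Two examples.** In this section $d=1$.

5.1. *Game options in the Cox–Ross–Rubinstein model.* Take the maturity as the unit of time, and let $z,\sigma>0$ and $r\ge0$. The Black–Scholes stock price under the martingale measure is $\Pi(B)$, where

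$$\Pi(\omega)(t):=z\exp\big((r-\sigma^2/2)t+\sigma\omega(t)\big).$$

The binomial stock price used in [13] is

$$\Pi_n(t):=z\exp\Big(\frac{r\lfloor nt\rfloor}n+\frac\sigma{\sqrt n}\sum_{k\le nt}\epsilon_k\Big).$$

Here the $\epsilon_k$ are independent signs, equal to $1$ with the martingale probability $(1+e^{\sigma/\sqrt n})^{-1}$. Let the exercise and cancellation pay-offs $F_1\le F_2$ satisfy the conditions of [13], namely

$$\begin{aligned}|F_i(t,\pi)-F_i(t,\tilde\pi)|&\le L_0\|\pi^t-\tilde\pi^t\|,\\ |F_i(t,\pi)-F_i(t',\pi)|&\le L_0\big((t-t')(1+\|\pi^t\|)+\|\pi^t-\pi^{t'}\|\big),\qquad t'\le t.\end{aligned}\tag{5.1}$$

These hold for puts and calls and for the usual Russian and integral pay-offs.

COROLLARY 5.1. *Under (5.1), the Black–Scholes price of the game option and its $n$-step binomial price differ by $O(n^{-1/2}\log n)$.*

PROOF. By [12], the prices are the values of the games with discounted pay-offs. The functions $g_i(t,\omega):=e^{-rt}F_i(t,\Pi(\omega))$ satisfy (2.1) with $\kappa=\sigma$. Indeed, for $t'\le t$, pass from $(t,\omega)$ to $(t,\tilde\omega^{t'})$ by the first line of (5.1), and then to $(t',\tilde\omega)$ by the second.

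The signs have mean $-\sigma/(2\sqrt n)+O(n^{-3/2})$ and variance $1+O(1/n)$. Let $\xi_k$ be the standardized signs, which are bounded uniformly in $n$. Then

$$\|\log\Pi_n-\log\Pi(Z_n)\|=O\big((1+\|Z_n\|)/n\big),$$

so $\mathbb E\|\Pi_n-\Pi(Z_n)\|=O(1/n)$. By (5.1), the binomial price is $V_n+O(1/n)$, and Theorem 4.4 applies. □

REMARK. Kifer [13] also estimates the shortfall of a binomial hedge that is transferred to the Black–Scholes market. Our argument concerns prices only, and we make no claim about the shortfall.

5.2. *An example in which the logarithm is needed.* Over about $\log n$ steps, Brownian motion occasionally moves faster than a walk with bounded steps can. This is the effect behind the Erdős–Rényi law [8], and a contract can be written on it.

PROPOSITION 5.2. *Assume that $|\xi_1|\le a$. For every sufficiently large $n$ there are contract functions, satisfying Hypothesis 2.1 with $L=2$ and $\kappa=0$, such that*

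$$V-V_n\ge\frac{\log n}{5a\sqrt n}.$$

PROOF. Let $j:=\lfloor(\log n)/(4a^2)\rfloor$ and

$$\Phi(\omega):=1\wedge\big(\operatorname{osc}(\omega,j/n)-aj/\sqrt n\big)^+.$$

Put $g_1(t,\omega):=\Phi(\omega^t)$ and $g_2:=1$. Then (2.1) holds, and $g_1$ is nondecreasing in $t$. With $\tau=1$ the buyer receives at least $\Phi(Z)$, and with $\gamma=1$ the seller pays at most $\Phi(Z)$. The value is therefore $\mathbb E\Phi(Z)$.

The walk makes at most $j$ steps during a time $j/n$, so $V_n=0$. The increments of $B$ over $\lfloor n/j\rfloor$ disjoint intervals of length $j/n$ are independent and normal with variance $j/n$. With probability tending to one, the largest of them exceeds

$$\sqrt{(j/n)\log n}\ge2aj/\sqrt n.$$

Hence $V\ge(1-o(1))\,aj/\sqrt n$, which proves the claim. □

Thus, for the symmetric binomial tree and for every other walk with bounded steps, the worst error over the contracts in Hypothesis 2.1 has exactly the order $n^{-1/2}\log n$.

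## REFERENCES

[1] BARTL, D., BEIGLBÖCK, M., PAMMER, G., SCHROTT, S. and ZHANG, X. (2025). The Wasserstein space of stochastic processes in continuous time. Preprint.

[2] BAYRAKTAR, E., DOLINSKY, Y. and GUO, J. (2018). Recombining tree approximations for optimal stopping for diffusions. *SIAM J. Financial Math.* **9** 602–633.

[3] BOGOVSKIĬ, M. E. (1979). Solution of the first boundary value problem for the equation of continuity of an incompressible medium. *Soviet Math. Dokl.* **20** 1094–1098.

[4] CHATTERJEE, S. (2012). A new approach to strong embeddings. *Probab. Theory Related Fields* **152** 231–264.

[5] DANIELS, H. E. (1954). Saddlepoint approximations in statistics. *Ann. Math. Statist.* **25** 631–650.

[6] DOLINSKY, Y. (2011). Error estimates for multinomial approximations of American options in a class of jump diffusion models. *Stochastics* **83** 415–429.

[7] EKSTRÖM, E. and VILLENEUVE, S. (2006). On the value of optimal stopping games. *Ann. Appl. Probab.* **16** 1576–1596.

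[8] ERDŐS, P. and RÉNYI, A. (1970). On a new law of large numbers. *J. Analyse Math.* **23** 103–111.

[9] GONÇALVES, P. and JARA, M. (2014). Nonlinear fluctuations of weakly asymmetric interacting particle systems. *Arch. Ration. Mech. Anal.* **212** 597–644.

[10] IRON, Y. and KIFER, Y. (2014). Error estimates for binomial approximations of game put options. *ISRN Probab. Stat.*

[11] KIEFER, J. (1969). On the deviations in the Skorokhod–Strassen approximation scheme. *Z. Wahrsch. Verw. Gebiete* **13** 321–332.

[12] KIFER, Y. (2000). Game options. *Finance Stoch.* **4** 443–463.

[13] KIFER, Y. (2006). Error estimates for binomial approximations of game options. *Ann. Appl. Probab.* **16** 984–1033.

[14] KIFER, Y. (2021). Error estimates for discrete approximations of game options with multivariate diffusion asset prices. *J. Stoch. Anal.* **2**.

[15] KOMLÓS, J., MAJOR, P. and TUSNÁDY, G. (1975, 1976). An approximation of partial sums of independent RV's, and the sample DF. I, II. *Z. Wahrsch. Verw. Gebiete* **32** 111–131 and **34** 33–58.

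[16] LAMBERTON, D. (2020). On the binomial approximation of the American put. *Appl. Math. Optim.* **82** 687–720.

[17] LAMBERTON, D. and ROGERS, L. C. G. (2000). Optimal stopping and embedding. *J. Appl. Probab.* **37** 1143–1148.

[18] NEVEU, J. (1975). *Discrete-Parameter Martingales.* North-Holland, Amsterdam.

[19] PESKIR, G. (2009). Optimal stopping games and Nash equilibrium. *Theory Probab. Appl.* **53** 558–571.

[20] ZAITSEV, A. YU. (1998). Multidimensional version of the results of Komlós, Major and Tusnády for vectors with finite exponential moments. *ESAIM Probab. Statist.* **2** 41–108.
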